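# Colour-balanced subgraphs with many colours

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how nearly colour-balanced a bounded-degree spanning subgraph of a colour-balanced $k$-edge-coloured $K_n$ can be made, for all $n$ and $k$. Every bounded-degree graph without isolated vertices has a copy with total imbalance $O(\sqrt k+k^2/n^{1-\varepsilon})$. Both terms are necessary, apart from the factor $n^\varepsilon$, so the problem has a transition at $k=n^{2/3}$. The best earlier bound was $O(k^2)$, due to Hogan, Scott and Tsarev. The proof combines vector balancing with an absorber that transfers the error of every colour to a small set of colours.

## 1 Introduction

A colouring $c\colon E(K_n)\to[k]$ is *colour-balanced* if its colour classes have equal sizes. Let $H$ be an $n$-vertex graph with $k\mid e(H)$. The *imbalance* of a copy $H'$ of $H$ is
$$f_c(H')=\sum_{s\in[k]}\Big|\,|c^{-1}(s)\cap E(H')|-\frac{e(H)}k\Big|.$$
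The problem of minimising $f_c$ grew out of zero-sum Ramsey theory. For perfect matchings, Pardey and Rautenbach [15] conjectured a bound of $O(k^2)$, and Hollom [9] found the first bound independent of $n$. Banerjee and Hollom [2] found such a bound for factors. Hogan, Scott and Tsarev [8] then proved that $O(k^2)$ is attainable for every bounded-degree $H$, even with vector labels in place of colours. They asked for improvements for matchings, forests and Hamilton cycles. For perfect matchings they conjectured that the truth is $O(\sqrt k)$ in $K_{n,n}$ and $O(1)$ in $K_n$.

Two other results are closely related. Balasubramanian, Kalyanasundaram and Velauthapillai [1] round fractional bipartite matchings with a logarithmic loss per colour. Chakraborti, Christoph, Hunter, Montgomery and Petrov [4] obtain imbalance $n^{1-\Omega(1)}$ for perfect matchings of $K_{n,n}$ with exactly $n$ colours. For general $H$, no bound sublinear in $k$ appears in the literature. Such a bound requires almost every colour to occur *exactly* the right number of times.

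Our main result gives the right bound throughout the range of parameters.

**Theorem 1.1.** *For all $\Delta\ge1$ and $\varepsilon>0$ there is a constant $C$ with the following property. Let $H$ be an $n$-vertex graph with all degrees in $[1,\Delta]$, and let $c$ be a colour-balanced $k$-edge-colouring of $K_n$ with $k\mid e(H)$. Then $K_n$ contains a copy $H'$ of $H$ with*
$$f_c(H')\le C\Big(\sqrt k+\frac{k^2}{n^{1-\varepsilon}}\Big).$$

In particular, the imbalance is $O(\sqrt k)$ whenever $k\le n^{2/3-\varepsilon}$. Both terms are needed already for $\Delta=3$.

**Theorem 1.2.** *In each of the following cases, some colour-balanced $k$-edge-colouring of $K_n$ forces the stated imbalance on every copy of $H$.*

1. *$k=2m^2$ with $m\ge2$, $n=2kw+1$ with $w$ odd, and $H$ is the disjoint union of a triangle and a cubic graph. The imbalance is at least $\sqrt{k/2}-6$.*
2. *$k\equiv3\pmod 9$, $n=4kw/3$ with $w\equiv4\pmod 6$, and $H$ is a $K_{1,3}$-factor. The imbalance is at least $k^2/(6n)-n/k-O(1)$.*
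3. *$n=q^2+1$ with $q$ odd, $k=n/2$, and $H$ is a perfect matching. The imbalance is at least $(q-1)/2$.*

Thus, for $k=n^{\alpha+o(1)}$ with $0<\alpha\le1$, the worst imbalance over graphs of maximum degree $\Delta\ge3$ is
$$n^{\max(\alpha/2,\;2\alpha-1)+o(1)}.$$
For $\alpha<2/3$ it is determined up to a constant factor. Part 3 shows that the $O(1)$ conjecture of [8] is false. We do not settle their bipartite conjecture.

### 1.1 Outline

In Section 2 we find embeddings whose error has bounded size in a typical coordinate. This already gives imbalance $O(k)$. In Section 3 we show that the same can be done after a suitably random part of $H$ has been embedded in advance.

That part is an absorber. It consists of *switchers*, pieces with two embeddings whose colour counts differ in a prescribed way. Colour switchers also play a central role in Montgomery's work on Latin squares [14]. In Section 4 we turn random even cycles of $K_n$ into switchers for an arbitrary $H$. In Section 5 we choose the cycles so that errors can be moved, in boundedly many steps, to $O(\sqrt k+k^2/n^{1-\varepsilon})$ colours. Section 6 completes the proof of Theorem 1.1. Section 7 gives the lower bounds, and Section 8 lists open problems.

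**Notation and terminology.** Write $V=V(K_n)$, and call the vertices of $H$ *positions*. Let $d$ be the most common degree in $H$. Fix $\delta>0$ sufficiently small in terms of $\varepsilon$, and set
$$t=n/k,\qquad \omega=n^{\varepsilon/3},\qquad \kappa=n^{\delta},\qquad R=\sqrt k+\omega^3k/t.$$
We must achieve imbalance $O(R)$, and we may assume that $n$ is large. Implicit constants may depend on $\Delta$ and $\varepsilon$. We write $A\lesssim B$ if $A\le\kappa^{C}B$ for an absolute constant $C$. Every such factor $\kappa^C$ is smaller than $\omega^{1/100}$.

Give the pairs $(v,v)$ an arbitrary colour, and let $\chi(u,v)=\mathbf e_{c(u,v)}\in\mathbb R^k$. The *error* of an embedding $\phi$ is
$$\operatorname{err}(\phi)=\sum_{pq\in E(H)}\chi(\phi p,\phi q)-\frac{e(H)}k\mathbf 1.$$

The *intensity* of a random collection is the measure giving the expected number of occurrences of each object. A random vector $Z$ is *$\sigma$-subgaussian* if $\mathbb E e^{\langle x,Z\rangle}\le e^{\sigma^2\|x\|_2^2/2}$ for all $x$. If successive increments are conditionally subgaussian, their squared parameters add.

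## 2 Balancing local functions

Bansal, Dadush, Garg and Lovett [3] proved that vectors of Euclidean norm at most $1$ admit random signs for which the signed sum is $O(1)$-subgaussian. We combine this with the binary rounding of Lovász, Spencer and Vesztergombi [13].

**Lemma 2.1.** *Let $z\in[0,1]^I$, and let $a_i$ ($i\in I$) be vectors with $\|a_i\|_2\le a$. Suppose that $z$ has an integer sum on each of some disjoint subsets of $I$. Then there is a random $Z\in\{0,1\}^I$ with the same sums such that $\sum_i(Z_i-z_i)a_i$ is $O(a)$-subgaussian.*

*Proof.* By compactness we may assume that $z\in2^{-j}\mathbb Z^I$. Each prescribed subset contains an even number of odd multiples of $2^{-j}$, which we pair up. Move the two entries of each pair by $2^{-j}$ in opposite directions, and move every other odd multiple by $\pm2^{-j}$. Choose the signs using [3]. The increment is $O(2^{-j}a)$-subgaussian, and the result lies in $2^{1-j}\mathbb Z^I$. Now repeat. ∎

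**Lemma 2.2.** *Given an $m\times m$ array of vectors with $\|a(i,j)\|_2\le1$, there is a random permutation $\pi$ such that $\sum_i a(i,\pi i)-\frac1m\sum_{i,j}a(i,j)$ is $O(1)$-subgaussian.*

*Proof.* We repeatedly halve the array. At each stage we have square blocks partitioning the rows and the columns. The *value* of a block of order $r$ is the sum of its entries divided by $r$.

Split the rows of each block of order $r\ge2$ into sets of sizes $\lceil r/2\rceil$ and $\lfloor r/2\rfloor$. We can do this so that, in every column of the block, the averages over the two sets differ by $O(\sqrt{(\log r)/r})$. Indeed, pair the rows, split each pair at random, and use the bounded differences inequality.

Sending each column fractionally to the first set, with weight $\lceil r/2\rceil/r$, preserves the total value. Round these weights for all blocks at once by Lemma 2.1, keeping the number of columns in each new block correct. Block orders at one stage differ by at most one. Hence the squared subgaussian parameters, each $O((\log r)/r)$, have a bounded sum over the stages. ∎

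The next proof follows the scheme of [8]: colour the positions at random, partition the vertices at random, and embed one class at a time.

**Proposition 2.3.** *Let $|P|=|W|=m$. For a bijection $\phi\colon P\to W$, let $F(\phi)=\sum_TF_T(\phi|_T)$. Suppose that the sets $T\subseteq P$ have size $O(1)$, that each element of $P$ lies in $O(1)$ of them, and that $\|F_T\|_2=O(1)$. Let $\bar F$ be the mean of $F$ over all bijections. Then there are a vector $b$ with $\|b\|_2=O(1)$ and a random bijection $\phi$ such that $F(\phi)-\bar F-b$ is $O(1)$-subgaussian.*

*Proof.* Extend each $F_T$ boundedly to all of $W^T$. Let $a_p(v)$ be the mean of $\sum_{T\ni p}F_T$ when $p$ is sent to $v$ and the other positions have independent uniform images. Let $\bar a$ be the average of the functions $a_p$.

Join two positions if they lie in a common $T$. Take a uniformly random proper colouring of this graph with a sufficiently large constant number of colours, and let $U_i$ be the colour classes. By Chatterjee's inequality [5, Proposition 4.5], each sum $\sum_{p\in U_i}x_p$ is subgaussian about its mean with parameter $O(\|x\|_2)$. We may therefore fix a colouring in which every class satisfies $|U_i|=\Omega(m)$ and
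$$\mathbb E_v\Big\|\frac1{|U_i|}\sum_{p\in U_i}a_p(v)-\bar a(v)\Big\|_2^2=O(1/m).\tag{1}$$

Partition $W$ uniformly at random into sets $W_i$ with $|W_i|=|U_i|$. Let $M$ be the mean of $F$ when each $p\in U_i$ has an independent uniform image in $W_i$. This is within $O(1)$ of the mean over bijections respecting the partition. In particular, $\|\mathbb EM-\bar F\|_2=O(1)$.

We use the Poincaré inequality for random transpositions [7]. It says that the variance of a function of the partition is $O(m)$ times its mean squared change under a random exchange of two elements.

Define $A_i(v)$ as the average in (1), but with the other positions drawn from their own parts. Its mean is within $O(1/m)$ of that average, and an exchange alters it by $O(1/m)$. Hence $\mathbb E\,\mathbb E_v\|A_i(v)-\bar a(v)\|_2^2=O(1/m)$. Exchanging $v\in W_i$ with $v'\in W_j$ changes $M$ by
$$A_i(v')-A_j(v')+A_j(v)-A_i(v)+O(1/m),$$
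whose mean square is $O(1/m)$. So $M$ has variance $O(1)$, and we fix a partition with $\|M-\bar F\|_2=O(1)$.

Now embed the classes in turn. Each $T$ meets $U_i$ at most once. The conditional mean of $F$ after embedding $U_i$ is therefore a constant plus $\sum_{p\in U_i}a(p,\phi p)$, for a bounded array $a$. Apply Lemma 2.2 to each class. ∎

Applied to $\operatorname{err}$, this gives imbalance $O(k)$, which proves Theorem 1.1 when $t\le\omega^3$. **We assume that $t>\omega^3$ until Section 7.**

## 3 Extending a partial embedding

For independent uniform $u,v\in V$, write
$$\chi(u,v)=\chi_0+\chi_1(u)+\chi_1(v)+\chi_2(u,v),$$
where $\chi_1$ has mean zero and $\chi_2$ has mean zero in each variable separately. For $g\in\mathbb R^k$, put $G_i=\langle g,\chi_i\rangle$ and $A_i=n\,\mathbb E|G_i|$.

### 3.1 Negligible sets

**Lemma 3.1.** *The number of eigenvalues of $n\,\mathbb E\chi_2\chi_2^{\mathsf T}$ that are at most $\omega$ is $\lesssim\sqrt k+\omega k/t$.*

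*Proof.* Regard vectors $g$ as functions of the random colour $c(u,v)$. Each colour has probability at least $1/(2k)$. In the span of the relevant eigenvectors, take the subspace of mean-zero functions, and let $D$ be its dimension.

An $L^2$-orthonormal basis of this subspace defines a map $\Gamma\colon[k]\to\mathbb R^D$. Put $F(u)=\mathbb E_v\Gamma(c(u,v))$. Then $\|F\|_2^2\le2k$, $\mathbb EFF^{\mathsf T}\preceq I$, and
$$\mathbb E\|\Gamma(c(u,v))-F(u)-F(v)\|_2^2\le2\omega D/t.$$
It follows that $\mathbb E\|F\|_2^2\ge D/4$. So there are $\rho>0$ and a set $A\subseteq V$ of density $q$ such that $\rho^2\le\|F\|_2^2\le2\rho^2$ on $A$, and $q\rho^2\ge D'$ with $D'=\Omega(D/\log n)$. Note that $q\ge D'/(2k)$.

Now let $u,v$ be uniform in $A$. For every unit vector $\xi$,
$$\mathbb E\langle F(u),\xi\rangle^2\le1/q\le\rho^2/D'.\tag{2}$$
The mean squared error above becomes at most $2\omega D/(tq^2)\le4\rho^2\omega kD/(tD'^2)$. We may assume that $D\ge\kappa(1+\omega k/t)$. Then, with probability at least $1/2$,
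$$\|\Gamma(c(u,v))-F(u)-F(v)\|_2\le\rho/10\quad\text{and}\quad|\langle F(u),F(v)\rangle|\le\rho^2/10.$$

Suppose that this happens and $c(u,v)=s$. Then $\|\Gamma(s)\|_2\le3\rho$ and $\langle F(u),\Gamma(s)\rangle\ge\rho^2/2$. For fixed $s$, (2) shows that this has probability $O(1/D')$. Given $s$ and $u$, the vector $F(v)$ lies within $\rho/10$ of a fixed point, which again has probability $O(1/D')$. Summing over $s$ gives $D'^2=O(k)$. ∎

Let $X\subseteq V$, and let $Y$ be a multiset of pairs. Put
$$B_1=\sum_{v\in X}|G_1(v)|,\qquad B_2=\sum_{uv\in Y}|G_2(u,v)|+\sum_{v\in X}\mathbb E_u|G_2(u,v)|.$$
Call $(X,Y)$ *negligible* if $B_i=O(A_i/\kappa+R)$ for $i=1,2$ and all $g\in[-1,1]^k$. This property passes to subsets and to unions of $O(1)$ pairs. The following argument is of the kind used in $\ell_1$ row sampling [6].

**Lemma 3.2.** *Suppose that $X$ and $Y$ are each the union of $\lesssim1$ families, each consisting of independent random elements, which may be absent. Suppose that every vertex has intensity $\lesssim1/t$ in $X$, and every pair has intensity $\lesssim1/(\omega n)$ in $Y$. Then $(X,Y)$ is negligible with probability at least $9/10$.*

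*Proof.* Consider one family $(y_j)$, with $i=1$ for vertices and $i=2$ for pairs. Suppose that its intensity is at most $\sigma n$ times the uniform distribution. Let $\Sigma=n\,\mathbb E\chi_i\chi_i^{\mathsf T}$, and let $D$ be the number of its eigenvalues that are at most $\omega$. We claim that, for $\tau\ge\max(3\sigma,\omega^{-1/4})$,
$$\mathbb E\sup_{\|g\|_\infty\le1}\Big(\sum_j|G_i(y_j)|-\tau A_i\Big)=O(\sigma D/\tau+1/n).\tag{3}$$

The mean of the sum is at most $\tau A_i/3$. Apply symmetrisation and then the contraction principle, in the form allowing an additive term [11]. They bound the left side of (3) by
$$2\,\mathbb E\sup_g\big(\langle g,\xi\rangle-\tau A_i/3\big),\qquad \xi=\sum_j\pm\chi_i(y_j),$$
where the signs are independent and uniform.

Put $\psi(y)=\chi_i(y)^{\mathsf T}\Sigma^+\xi$, where $\Sigma^+$ is the pseudoinverse. Then $\langle g,\xi\rangle=n\,\mathbb E_yG_i(y)\psi(y)$, so the supremum is at most $4n\,\mathbb E_y(|\psi(y)|-\tau/3)_+$.

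Split $\psi=\psi'+\psi''$, with $\psi'$ coming from the eigenvalues above $\omega$. For fixed $y$, the quantity $\psi'(y)$ is a sum of independent symmetric terms of size $O(1/\omega)$ and total variance $O(\sigma/\omega)$. By Bernstein's inequality, its excess over $\tau/6$ contributes $O(1/n)$. Also $n\,\mathbb E\,\mathbb E_y\psi''(y)^2\le\sigma D$, so the excess of $\psi''$ over $\tau/6$ contributes $O(\sigma D/\tau)$. This proves (3).

For vertices, use $\sigma\lesssim1/t$ and $D\le k$. For pairs, use $\sigma\lesssim1/\omega$ and Lemma 3.1. To handle the last sum in $B_2$, add a pair joining each listed vertex to a fresh uniform vertex, and apply Jensen's inequality. Take $\tau=\kappa^{-C}$, so that the sum of $\tau$ over all families is at most $1/\kappa$. The total of the right sides of (3) is $O(R)$, and Markov's inequality finishes the proof. ∎

### 3.2 The extension

**Proposition 3.3.** *There is a set of $\Omega(n)$ positions of degree $d$, called centres, which are pairwise at distance at least $4$ and have the following property.*

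*Embed the closed neighbourhoods of some centres, using a vertex set $X$ and an edge set $Y$ such that $|X|\lesssim k$ and $(X,Y)$ is negligible. Let $\Lambda$ be a linear map with $\|\Lambda\mathbf e_s\|_1=O(1)$ for all $s$. Then there is a random extension $\phi$ to all of $H$ such that*
$$\Lambda\operatorname{err}(\phi)=b+b'+Z,$$
*where $\|b\|_1=O(R)$, $\|b'\|_2=O(1)$ and $Z$ is $O(1)$-subgaussian.*

*Proof.* Let $\beta$ be the proportion of positions whose degree is not $d$. Greedily choose:

- $\lfloor\Omega(\beta n)\rfloor$ *degree sites* $(p,p')$, with $d_p\ne d=d_{p'}$;
- $\Omega(n)$ *edge sites* $(p,q,p',q')$, with $pq\in E(H)$;
- $\Omega(n)$ centres.

All these positions are to be at distance at least $4$ from each other, except for the edges $pq$. If $\beta$ is below a small constant, we also require the neighbours of centres to have degree $d$. In either case, every pre-embedded position has degree $d+O(\beta)$. So does the average $\bar d$ of the degrees of the other positions.

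*The bias.* Let $V'=V\setminus X$, and let $b_0$ be the mean error of a uniformly random extension. Fix $g\in[-1,1]^k$ and consider $\langle g,b_0\rangle$.

The term $\chi_0$ contributes $O(1)$. Since $\sum_vG_1(v)=0$, the term $\chi_1$ contributes $\sum(d_p-\bar d)G_1(\phi p)=O(\beta B_1)$, where the sum is over pre-embedded positions. For $\chi_2$, the edges in $Y$ contribute at most $B_2$. The other edges contribute $O(1+|X|^2/n)=O(R)$, because the row sums of $G_2$ vanish. Thus
$$|\langle g,b_0\rangle|=O\big((A_2+\beta A_1)/\kappa+R\big).$$

Use primes for the corresponding decomposition and averages on $V'$. The function $\varphi(u)=\mathbb E'_vG_2(u,v)$ satisfies $n\,\mathbb E'|\varphi|=O(B_2)$, and also $n|\mathbb E'G_1|=O(B_1)$. On $V'$ we have
$$G_2'(u,v)=G_2(u,v)-\varphi(u)-\varphi(v)+\mathbb E'\varphi,\qquad G_1'=G_1+\varphi-\mathbb E'(G_1+\varphi).$$
Hence $A_2\le A_2'+O(B_2)$ and $A_1\le A_1'+O(B_1+B_2)$. Negligibility now gives
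$$|\langle g,b_0\rangle|=O\big((A_2'+\beta A_1')/\kappa+R\big).\tag{4}$$

*Cancelling the bias.* Let $\psi_1$ and $\psi_2$ be functions on $V'$ and $V'\times V'$, bounded in absolute value by $1/2$, with mean zero in each variable. Starting from a uniform extension $\phi$, make the following exchanges independently.

- At an edge site, exchange the images of $(p,q)$ and $(p',q')$ with probability $\frac12+\psi_2(\phi p',\phi q')$.
- At a degree site, exchange the two images with probability $\frac12+\operatorname{sign}(d-d_p)\psi_1(\phi p)$.

The changes at different sites add, and the terms $\frac12$ have no mean effect. At an edge site, only one term in the change involves both $\phi p'$ and $\phi q'$. The mean change there is therefore $\mathbb E'\psi_2\chi+O(1/n)$. Similarly, at a degree site it is $|d-d_p|\,\mathbb E'\psi_1(u)\chi(u,v)+O(1/n)$.

As $\psi_1,\psi_2$ vary, the sums of these main terms form a symmetric convex set $K$. Taking $\psi_i$ to be the centred version of $\frac18\operatorname{sign}G_i'$ shows that
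$$\max_{x\in K}\langle g,x\rangle=\Omega(A_2'+\beta A_1')-O(1).$$
By (4) and duality, $b_0$ is within $\ell_1$-distance $O(R)$ of $K$. So we can fix $\psi_1,\psi_2$ for which the mean error after the exchanges has norm $O(R)$.

Let $F(\phi)$ be $\Lambda$ applied to the expected error after the exchanges, given $\phi$. Up to an additive constant, this is a function of the form in Proposition 2.3. Choose $\phi$ by that proposition, and then choose the exchanges by Lemma 2.1. ∎

## 4 Switchers

A *switcher* is a cyclic sequence $U_0,y_1,U_1,\dots,y_m,U_m=U_0$ of vertices $y_i$ and $d$-tuples $U_i$, with all vertices distinct. We embed it by placing the tuples on the neighbourhoods of $m$ centres. In state $0$ the vertex $y_i$ occupies the centre of $U_{i-1}$, and in state $1$ it occupies that of $U_i$. Passing from state $0$ to state $1$ changes the error by the *effect*
$$\sum_i\Big(\sum_{u\in U_i}\chi(y_i,u)-\sum_{u\in U_{i-1}}\chi(y_i,u)\Big).$$
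The *pairs* of the switcher are those inside a tuple and those joining $y_i$ to $U_{i-1}\cup U_i$. They include all edges between its vertices that are used in either state.

An even closed walk $z_0v_1z_1\cdots v_mz_0$ has *effect* $\sum_i(\chi(v_i,z_i)-\chi(v_i,z_{i-1}))$ and *corners* $(v_i,z_i,v_{i+1})$. We want a switcher with the same effect.

For a finite measure $\nu$ on pairs $(x,y)$, define
$$\operatorname{gs}(y\mid x)=\sum_x\max_y\nu(x,y).$$
For a probability measure, this is the best chance of guessing $y$ from $x$. It is monotone and subadditive in $\nu$, and it does not increase when $x$ is replaced by a randomised function of $x$.

Let $\nu$ be a measure of mass at most $1$ on corners $(v,z,v')$. Call it *diffuse* if $\operatorname{gs}(v'\mid v,z)$ and $\operatorname{gs}(z\mid v,c(v,z))$ are at most $\omega^{-9/10}$, and the same holds with $v$ and $v'$ interchanged.

Given a corner, choose $w_2,\dots,w_d$ independently and uniformly from $V$, and put $U=(z,w_2,\dots,w_d)$. Form a tuple $A$ by resampling the entries of $U$ independently, keeping their colours to $v$. More precisely, resample $z$ from its $\nu$-law given $(v,c(v,z))$, and resample $w_i$ uniformly from $\{w:c(v,w)=c(v,w_i)\}$. Independently form $A'$ in the same way using $v'$.

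The sequence $(A,v,U,v',A')$ is a *link*, with left end $A$ and right end $A'$. Let $\lambda$ be the resulting measure on links. Traversing a link in either direction contributes zero to the effect.

The next lemma uses a weighted form of Janzer's count of conflict-free even cycles [10]. Put $L=\lceil\log n\rceil$.

**Lemma 4.1.** *If $\nu$ is diffuse, each link can be given a random outcome, either failure or a connector, with the following properties.*

1. *A connector joins the two ends of the link. It is a concatenation of $2L-1$ links, some reversed, and its vertices are distinct.*
2. *Given the link, each vertex outside its ends lies in the connector with probability at most $\omega^{-1/10}$.*
3. *Under $\lambda$, failure has measure at most $2\omega^{-1/10}$, and the links used in connectors have intensity at most $2L\lambda$.*

*Proof.* Given one end of a link, each of its other vertices has guessing value at most $\omega^{-9/10}$. For $v,z,v'$ this follows from diffuseness, since the resampled $w_i$ are uniform and independent of these vertices. The first entry of the opposite end is covered by diffuseness too. For the remaining entries, use the fact that the mean reciprocal size of $\{w:c(v,w)=c(v,w_i)\}$ is at most $k/n$.

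Discard links with a repeated vertex. Also discard a link if, for one of its ends $x$, it contains a vertex $y\notin x$ that lies in more than an $\omega^{-1/2}$ proportion of the measure of links with end $x$. The discarded measure is $O(\omega^{-2/5})$.

View the remaining links as edges of a bipartite multigraph on left and right ends. Call a closed walk of $2L$ links *clean* if its vertices in $V$ are distinct. Give the clean walks nonnegative weights of maximum total, subject to two constraints for each link $e$:

- the walks through $e$ have total weight at most $\lambda(e)$;
- for each vertex $y\notin e$, those that also contain $y$ have total weight at most $\omega^{-1/10}\lambda(e)$.

Let $F(e)$ be the set of $y$ for which the second constraint is tight, so that $|F(e)|=O(L\omega^{1/10})$. Let $E'$ be the set of remaining links for which the first constraint is not tight. We claim that $\lambda(E')<\omega^{-1/10}$. Suppose otherwise.

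Put $p(e\mid x)=\lambda(e)/\lambda(x)$, where $\lambda(x)$ is the measure of all links with end $x$. Weight walks in $E'$ by products of these numbers. Let $K_j(x,x')\lambda(x')$ be the total weight of the $j$-step walks from $x$ to $x'$. Then $K_j$ is symmetric, and the closed $2j$-step walks have total weight
$$\tau_j=\sum_{x,x'}\lambda(x)\lambda(x')K_j(x,x')^2.$$
This is the sum of the $2j$th powers of at most $2n^d$ real eigenvalues. The largest is at least $\lambda(E')$, as the constant test function shows. Hölder's inequality gives $\tau_{L-1}=O(\omega^{1/5}\tau_L)$.

By maximality, no closed $2L$-step walk in $E'$ can receive more weight. So each has an occurrence of a vertex $y$, and a link $e$ not containing that occurrence, such that $y\in e\cup F(e)$. After rotation or reflection, the walk begins with a link $f$ from $x_0$ to $x_1$ that contains $y$ outside $x_1$. It continues with an $L$-step walk $P$ from $x_1$ to $x_2$ that contains $e$.

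Given $P$, the possible links $f$ satisfy $\sum_fp(f\mid x_1)=O(L^2\omega^{-2/5})$. Write $\Pr(P\mid x_1,x_2)$ for the normalised weight of $P$. Summing over these $P$ and $f$, and applying Cauchy–Schwarz, we obtain
$$\begin{aligned}\tau_L&\le O(L)\sum\lambda(x_1)\lambda(x_2)\Pr(P\mid x_1,x_2)\,p(f\mid x_1)\,K_L(x_1,x_2)K_{L-1}(x_0,x_2)\\&\le O(L)\sqrt{L^2\omega^{-2/5}\tau_L\tau_{L-1}}=o(\tau_L).\end{aligned}$$
This contradiction proves the claim.

Given $e$, select each clean walk through $e$ with probability equal to its weight divided by $\lambda(e)$, and delete $e$ from it. Fail with the remaining probability. The three properties follow. ∎

**From closed walks to switchers.** Suppose that the corners of a family of random closed walks have intensity proportional to a diffuse $\nu$. For each walk, choose one uniform tuple $(w_2,\dots,w_d)$. Using it at every corner $(v_i,z_i,v_{i+1})$, sample ends $A_i,A_i'$ and a connector between them. Finally, place $v_i$ between $A'_{i-1}$ and $A_i$.

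The connectors contribute zero to the effect, while $v_i$ contributes $\chi(v_i,z_i)-\chi(v_i,z_{i-1})$. So, if all connectors exist and all vertices are distinct, we obtain a switcher with the effect of the walk.

Resampling preserves the law of $(v,z)$. Every pair in a link is therefore distributed as an edge of a corner, or has one vertex uniform and independent of the other. We use this to bound the intensities of the switchers below.

## 5 Building the absorber

Put $J=2\lceil\kappa\rceil$. We keep track of errors in *accounts*. Each account has a colour, and $\operatorname{col}$ denotes the resulting linear map from vectors on accounts to $\mathbb R^k$. Each colour has one *primary* account, and it may have others.

**Proposition 5.1.** *There are $n^{O(1)}$ accounts, divided into active, final and idle ones, with the active accounts arranged in $O(1)$ levels. Each active account $\alpha$ has $J$ switchers $\gamma$, each with an integer vector $m_\gamma$ on the accounts. The following hold.*

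1. *$\operatorname{col}(m_\gamma)$ is the effect of $\gamma$, and $\|m_\gamma\|_1=O(1)$. Every active account in the support of $m_\gamma-\mathbf e_\alpha$ lies on a later level than $\alpha$.*
2. *There are $O(R)$ final accounts.*
3. *There is a linear map $\partial$ to vectors on the idle accounts, with $\|\partial\mathbf e_\alpha\|_1\le2$ for every account $\alpha$. It is the identity on idle accounts. It vanishes on primary accounts, on final accounts and on every $m_\gamma$.*
4. *The switchers are vertex-disjoint. Their vertex set $X$ and their pairs $Y$ satisfy $|X|\lesssim k$, and $(X,Y)$ is negligible.*

We construct the absorber in rounds. At the start of a round, let $S$ be the set of colours whose primary accounts are not yet active, and put $N=|S|$. Stop if $N<\omega^2k/t$, and make those accounts final. Otherwise the round will leave at most $N/\sqrt\kappa$ such colours. There are thus $O(1)$ rounds.

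Let $\mu$ be the law of the first vertex of a uniform ordered edge with colour in $S$, and put
$$h=\max\Big\{\frac{\omega k}{Nt},\ \frac1{\kappa^7\sqrt N}\Big\}\le\kappa^{-7}.$$
We write $\mu_Q$ for $\mu$ conditioned on $Q$, and $\mu^j$ for the product measure. Since every colour has $n(n-1)/k$ ordered edges,
$$\max\mu\le\frac1{Nt},\qquad\frac{\max\mu}h\le\frac1{\omega k},\qquad\frac{\max\mu}{h^2}\lesssim\frac1\omega.\tag{5}$$

### 5.1 Joining vertices by walks

**Lemma 5.2.** *There are disjoint sets $Q\subseteq V$, called parts, each of $\mu$-measure at least $h$ and together of measure $1-O(1/\kappa)$. There is also a set $T\subseteq S$ of $O(R)$ colours. Any two distinct vertices of a part are joined by a random walk of even length $\lesssim1$, called a hop, with the following properties.*

1. *The alternating sum of $\chi$ along a hop has $\ell_1$-norm $O(1)$ and is supported on $T\cup([k]\setminus S)$.*
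2. *Given its ends, a hop has any specified interior vertex with probability $\lesssim1/\omega$.*
3. *Suppose that the ends are independent with law $\mu_Q$. Then the intensities of vertices, edges and two-edge paths in the hop are $\lesssim\mu_Q+\mu$, $\lesssim\mu^2/h$ and $\lesssim\mu^3/h^2$, respectively. The probability of equal ends or a repeated vertex is $\lesssim1/\omega$.*

*Proof.* We work on the support of $\mu$. Let $C_x(u)=\{u':c(x,u')=c(x,u)\}$, and call $(x,u)$ *heavy* if $\mu(C_x(u))\ge\kappa^4h$. Define the symmetric weights
$$W(u,u')=\mu(u)\mu(u')\sum_{x:\ (x,u)\text{ heavy},\ u'\in C_x(u)}\frac{\mu(x)}{\mu(C_x(u))}\le\frac{\mu(u)\mu(u')}{\kappa^4h}.$$

We use the standard decomposition into expanders. Starting with the whole support, split a set $Q$ whenever it has a subset $A$ with $\mu(A)\le\mu(Q)/2$ and $W(A,Q\setminus A)<\kappa^{-4}\mu(A)$. Charging each cut to its smaller side shows that the total weight cut is $O(\kappa^{-4}\log n)$. Call the resulting sets *clusters*.

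*Large clusters.* Each cluster $Q$ with $\mu(Q)\ge h$ becomes a part. Consider the following chain on $Q$. From $u$, hold with probability $1/2$. Otherwise sample $x\sim\mu$ and, if $(x,u)$ is heavy, sample $u'$ from $\mu$ conditioned on $C_x(u)$. Move along $uxu'$ if $u'\in Q\setminus\{u\}$, and hold in all other cases.

This chain is reversible for $\mu_Q$ and has conductance at least $\kappa^{-4}/2$. By Cheeger's inequality [12], after $O(\kappa^8\log n)$ steps all its transition probabilities are within a factor $2$ of $\mu_Q$. A hop is this chain conditioned on its two ends, with holding steps deleted. Its alternating sum is zero.

At any step, the probability of moving through $x$ is at most $\mu(x)$. Given $x$, the probability of moving to $u'$ is at most $\mu(u')/h$. With independent $\mu_Q$-ends, the hop has density at most $2$ relative to the stationary chain. This gives property 3.

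For property 2, sum over the time at which the specified vertex is used and the time of the last move. Dividing by the probability of reaching the prescribed end gives a bound $\lesssim\max\mu/h^2$, and (5) applies.

*Small clusters.* Let $Z$ be the union of the other clusters. Their total internal weight is at most $\kappa^{-4}$. Hence the heavy pairs $(x,u)$ with $u\in Z$ have measure $W(Z,V)=O(\kappa^{-3})$. If $\mu(Z)<1/\kappa$, discard $Z$.

Otherwise, take all norms and kernel products with respect to $\mu_Z$. Let $B(u,v)$ indicate that neither $(u,v)$ nor $(v,u)$ is heavy. Then $\|1-B\|_1=O(1/\kappa)$. At any vertex, the $B$-edges of one colour have measure at most $\kappa^5h$.

Put $p=\kappa^7h$ and $\ell=\lceil1/\delta\rceil+2$. For each $i\in[\ell]$, independently retain every colour with probability $p$. Let $M_i$ equal $B/p$ on the retained colours and zero elsewhere. Let $T$ be the set of colours of $S$ that are ever retained, so that $\mathbb E|T|=O(pN)=O(R)$. For any function $f$, Cauchy–Schwarz gives
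$$\mathbb E\|f(M_i-B)\|_2^2\le\frac1p\,\mathbb E_v\sum_s\big(\mathbb E_uf(u)B(u,v)1_{c(u,v)=s}\big)^2\le\kappa^{-2}\|f\|_2^2.\tag{6}$$

Expand $M_1\cdots M_\ell$ in the factors $B$ and $M_i-B$. For a term containing both kinds of factor, apply (6) outwards from a copy of $B$. Its mean squared Hilbert–Schmidt norm is at most $\kappa^{-2}$. For the term with no $B$, the bound is $p^{-1}\kappa^{-2(\ell-1)}\le\kappa^{-2}$. Consequently
$$\mathbb E\|M_1\cdots M_\ell-1\|_1=O(1/\kappa).$$

Give a walk $u_0\cdots u_\ell$ the density $\prod_iM_i(u_{i-1},u_i)$. Delete it if, for some $i$ and $j$, the segments from index $i$ to index $j$ that start at its vertex $u_i$ have total weight greater than $2$. Here $j$ may lie on either side of $i$.

By (6), each of these totals is within mean square $O(\kappa^{-2})$ of a function bounded by $1$. By Cauchy–Schwarz and the independence of the two sides of index $i$, the expected deleted weight is $O(1/\kappa)$. We may thus fix an outcome in which $|T|=O(R)$ and the surviving walks have an endpoint density $K$ with $\|K-1\|_1=O(1/\kappa)$.

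Let $Q$ consist of those $u\in Z$ for which $K(u,y)\ge1/2$ on a set of $y$ of measure at least $3/4$. Then $\mu_Z(Q)=1-O(1/\kappa)$, and we make $Q$ a part. To join $u,u'\in Q$, sample $y\sim\mu_Z$ conditioned on $K(u,y),K(u',y)\ge1/2$. Then join each of $u,u'$ to $y$ by a surviving walk, chosen according to its density. The hop has length $2\ell$ and uses only retained colours.

In a surviving walk, a segment with one end free integrates to at most $2$, and a segment with both ends fixed integrates to at most $2/p$. So, given the ends of the hop, an interior vertex has density $O(p^{-2})$. With independent $\mu_Q$-ends, one vertex has density $O(1)$, any two have joint density $O(p^{-1})$, and three consecutive ones have density $O(p^{-2})$. As $\mu_Z\le\kappa\mu$, properties 2 and 3 follow from (5). ∎

### 5.2 A small generating set

The following lemma is the source of the term $\sqrt k$. For an edge $ab$, possibly a loop, define its *boundary* to be $[a]+[b]$, and extend linearly.

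**Lemma 5.3.** *Take a complete graph with loops on a set $I$, delete at most $r^2$ edges, and colour the rest with at most $r^2$ colours, where $r\ge1$ is an integer. There is a set $B\subseteq I$ with $|B|\le6r$ and the following property. For every $y\in I$ there is an integer combination $\zeta_y$ of edges such that $\|\zeta_y\|_1\le6$, the coefficients in each colour sum to zero, and the boundary of $\zeta_y$ equals $[y]$ outside $B$.*

*Proof.* We take $\zeta_y=0$ whenever $y\in B$. First put into $B$ the at most $2r$ vertices that lost more than $r$ edges.

Choose a vertex $x$ and a set $W$ of its neighbours joined to it in at most $r$ colours, with $|W|$ as large as possible. Put into $B$ one member of $W$ for each of these colours. For $w\in W$ with representative $w_0$, take $\zeta_w=xw-xw_0$.

If $|I\setminus W|\le r$, add $I\setminus W$ to $B$ and stop. Otherwise add $r+1$ further vertices to $B$, and let $W^+$ be their union with $W$. Every vertex outside $B$ has more than $|W|$ neighbours in $W^+$. By the choice of $W$, it sees more than $r$ colours there.

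Choose a maximal family of such vertices whose sets of colours to $W^+$ are pairwise disjoint. It has at most $r$ members, which we add to $B$. For every remaining $y$, there are a member $z$ of this family and $w,w'\in W^+$ such that $yw$ and $zw'$ have the same colour. Take $\zeta_y=yw-zw'-\zeta_w+\zeta_{w'}$. ∎

### 5.3 One round

*Proof of Proposition 5.1.* Fix the outcome of all earlier rounds, and apply Lemma 5.2.

**Step 1: Nodes.** Put $M_0=\kappa^7\sqrt N\ge1/h$. Give each part $Q$ a set of $n_Q=\lceil M_0\mu(Q)\rceil\le2M_0\mu(Q)$ *indices*, and write $Q_a$ for the part of index $a$. The total number $M$ of indices lies between $M_0/2$ and $2M_0$. Arrange them in a tree with root $o$, depth $O(1)$ and at most $\lceil\kappa\rceil$ children per index. Write $a'$ for the parent of $a$.

A *node* is an unordered pair $ab$ of indices, possibly equal. Independently for each node, sample a pair from $\mu_{Q_a}\times\mu_{Q_b}$ and give its colour to the node. To *draw an edge from the node* is to sample afresh from this product measure, conditioned on that colour.

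**Step 2: Attempts.** An *attempt* consists of four edges in cyclic order, with consecutive edges joined by a hop inside a common part. This gives an even closed walk in which the four edges have alternating signs. We orient it so that the first edge has positive sign. There are two kinds of attempt.

For each node $ab$ with $a,b\ne o$, make $2J$ *node attempts*. Their edges are drawn from the nodes
$$ab,\quad ba',\quad a'b',\quad b'a.$$

The second kind serves the colours in $S$. Let $\pi(Q,Q')$ be the proportion of ordered $S$-edges that lie in $Q\times Q'$. For each ordered pair of indices, put
$$\rho_{ab}=\frac{4JN\,\pi(Q_a,Q_b)}{n_{Q_a}n_{Q_b}}.$$
If $\rho_{ab}>0$, create $\lceil\rho_{ab}\rceil$ *colour attempts*, each carried out independently with probability $\rho_{ab}/\lceil\rho_{ab}\rceil$. The first edge of such an attempt, its *target*, is a uniform $S$-edge in $Q_a\times Q_b$. The others are drawn from nodes $by$, $yx$ and $xa$, where $x$ and $y$ are distinct indices outside $\{a,b\}$.

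We fix $x$ and $y$ for each colour attempt before sampling anything else. Since $\sum_b\rho_{ab}\le4JN/M_0$, each index occurs as $a$ or $b$ in $\lesssim M$ colour attempts. A random choice and Chernoff's inequality show that we can make every node occur in $\lesssim1$ attempts of either kind. There are $\lesssim N$ attempts in all.

Given the node colours, all further choices are independent between attempts. Thus sets of attempts with no node in common are independent. Consecutive edges of an attempt are also independent, since they never come from the same node. We abandon an attempt if one of its hops has equal ends or a repeated vertex.

**Step 3: Turning attempts into switchers.** Each ordered $S$-edge has intensity $\lesssim1/(tn)$ as a target. The edges drawn from nodes have total intensity $\lesssim N\mu^2$. The pairs of ends of hops have total intensity $\lesssim N\sum_Q\mu(Q)\mu_Q^2$. By Lemma 5.2 and (5), the closed walks together have
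$$\text{vertex intensity}\lesssim N\mu\le\frac1t,\qquad\text{edge intensity}\lesssim\frac{N\mu^2}h+\frac1{tn}\lesssim\frac1{\omega n}.\tag{7}$$

We next check diffuseness. For a single node attempt, all four guessing values are $\lesssim1/\omega$, for the following reasons.

- For a corner inside a hop, guessing one end from the other two vertices has value $\lesssim\max\mu/h^2$.
- For a corner formed by a drawn edge and a hop, the hop vertex is covered by Lemma 5.2(2). The far end of the drawn edge is independent of the other two vertices and has point masses at most $\max\mu/h$.
- For any edge of the walk, guessing one end from the other end and the colour has value $\lesssim k\max\mu/h$.

For all colour attempts together, the same calculations give $\lesssim N/\omega$. The only new terms come from targets. Guessing one end of a target from the other end and its colour has total value $\lesssim nN/(tn)=N/t$. Guessing it from the other end and the adjacent hop vertex has total value $\lesssim1/t$, since the hop depends on the target only through that other end.

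We can therefore apply Section 4 to each node attempt, dividing its corner intensity by $\kappa^{O(1)}$. We apply it once to all colour attempts, dividing by $\kappa^{O(1)}N$. Each attempt produces a candidate switcher with $\lesssim1$ vertices, unless a connector fails.

By the last paragraph of Section 4, the bounds $\lesssim1/t$ and $\lesssim1/(\omega n)$ in (7) also hold for the vertices and pairs of the candidates. Partition the attempts into $\lesssim1$ classes, with no node shared inside a class. Lemma 3.2 then shows that these vertices and pairs are negligible with probability at least $9/10$.

**Step 4: Few attempts fail.** An attempt that is carried out *succeeds* if it produces a switcher disjoint from all other candidates and from the switchers of earlier rounds. We claim that a node attempt fails with probability $\lesssim\omega^{-1/10}$, and that the expected number of failed colour attempts is $\lesssim N\omega^{-1/10}$.

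Abandoned hops and missing connectors are covered by Lemmas 5.2(3) and 4.1(3). Earlier rounds used $\lesssim k$ vertices. A node attempt has vertex intensity $\lesssim\mu/h+1/n$, so it meets them with probability $\lesssim1/\omega$. Colour attempts meet them an expected $\lesssim k/t\le N/\omega^2$ times.

By (7), a given vertex lies in the attempts independent of the current one with probability $\lesssim1/t$. This also deals with collisions between the ends of a target and any other attempt.

It remains to consider collisions within an attempt, or with one of the $\lesssim1$ attempts sharing a node with it. Expose those attempts and the node colours first. Then expose, in order, the four edges, the hops, the $w_i$, the resampled ends and the connectors.

Each new vertex outside the target is hard to guess from what precedes it. For an end of a drawn edge the guessing value is at most $k\max\mu/h$, and its two ends coincide with probability at most $\max\mu/h$. For hops, use Lemma 5.2(2). For the $w_i$ and the resampled ends, use uniformity and diffuseness. For connectors, use Lemma 4.1(2). Only $\lesssim1$ vertices must be avoided, so the claim follows.

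Call nodes containing $o$ *good*. Recursively, call any other node *good* if at least $J$ of its attempts succeed and the other nodes used by those attempts are good. The recursion has bounded depth, so each node is bad with probability $\lesssim\omega^{-1/10}$.

The parts miss measure $O(1/\kappa)$. Hence all but $O(N/\kappa)$ colours in $S$ are the target colour of an expected $3J$ or more attempts. By Chernoff's inequality, with high probability each of these colours has at least $2J$ attempts. Markov's inequality now gives an outcome in which:

- the candidates are negligible;
- at most $k$ nodes are bad, since $M^2\lesssim k$;
- all but at most $N/\sqrt\kappa$ colours in $S$ have $J$ successful attempts that use only good nodes.

Fix this outcome. Keep $J$ switchers for each such colour and for each good node not containing $o$.

**Step 5: Accounts.** Apply Lemma 5.3 to the good nodes, with $r=\lceil\sqrt k\rceil$, and add $o$ to the resulting set $B$. Create an account for each good node, with the colour of that node. The account $ao$ is final if $a\in B$ and idle otherwise. The other node accounts become active, as do the primary accounts of the colours just served. Also create a new final account for each colour of $T$.

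For each switcher, write its effect as a vector on accounts as follows. Charge a target to its primary account, and charge a drawn edge to its node. Charge the alternating sum along a hop to the new final accounts for colours in $T$, and to the primary accounts for colours outside $S$.

For a node attempt, this vector is $m_\gamma$, and the boundary of its node part is zero. For a colour attempt, let $\sum_y\theta_y[y]$ be the boundary of its node part, and obtain $m_\gamma$ by subtracting $\sum_y\theta_y\zeta_y$. This does not change its image under $\operatorname{col}$, and it makes the boundary vanish outside $B$.

Define $\partial$ on this round's nodes by taking the boundary, deleting the indices in $B$, and identifying $[a]$ with the idle account $ao$. Let $\partial$ be zero on all accounts that are not nodes.

Within the round, put the primary accounts on the first level. Follow them by the active nodes, in decreasing order of the sum of the depths of their indices. Place all these levels before those of earlier rounds. Each round creates $O(R)$ final accounts and uses $\lesssim N$ vertices, and there are $O(1)$ rounds. All four properties follow. ∎

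## 6 Proof of the main theorem

*Proof of Theorem 1.1.* Take the absorber from Proposition 5.1. For an active account $\alpha$, let $\bar m_\alpha$ be the average of $m_\gamma$ over its $J$ switchers. These vectors, together with the unit vectors of the final and idle accounts, form a triangular basis. Let $\Lambda$ give coordinates in this basis. Since there are $O(1)$ levels, $\|\Lambda\mathbf e_\alpha\|_1=O(1)$ for every account $\alpha$.

Call a coordinate vector *small* if it is the sum of two vectors. The first has $\ell_1$-norm $O(R)$. The second has all entries $O(\log n)$, and its restriction to the final accounts has $\ell_1$-norm $O(R)$. A sum of $O(1)$ small vectors is small, and so is any vector of bounded Euclidean norm. As there are only $O(R)$ final accounts, an $O(1)$-subgaussian vector is small with probability at least $1/2$.

By Lemma 2.1, choose initial states $\sigma_\gamma\in\{0,1\}$ such that $\Lambda\sum_\gamma(\frac12-\sigma_\gamma)m_\gamma$ is small. Embed the switchers in these states. Regard errors as vectors on the primary accounts. Proposition 3.3 extends the embedding to a copy of $H$ whose error $y_0$ is an integer vector with $\Lambda y_0$ small.

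For fractional states $z_\gamma\in[0,1]$, put
$$y=y_0+\sum_\gamma(z_\gamma-\sigma_\gamma)m_\gamma-w,$$
where $w$ records amounts that we write off. Initially $w=0$ and every $z_\gamma=1/2$, so $\Lambda y$ is small. We process the levels in order. We maintain that $\Lambda y$ is small, that $\|w\|_1=O(R)$, and that on each processed level all states are integral and $y$ vanishes.

For an account $\alpha$ on the next level, triangularity gives $(\Lambda y)_\alpha=y_\alpha$. This is an integer, because $J$ is even. Write off any excess of $|y_\alpha|$ over $J/2$. Since $\Lambda y$ is small and $J/2\ge\kappa$, the total written off is $O(R)$, and $\Lambda y$ remains small.

Now give each switcher of $\alpha$ the state $\frac12-y_\alpha/J$. This makes the $\alpha$-coordinate zero and changes no other coordinate of $\Lambda y$. The states of each account have an integer sum. Round all states on this level by Lemma 2.1, preserving these sums and using the vectors $\Lambda m_\gamma$. Then $y$ vanishes on this level, and we can choose the rounding so that $\Lambda y$ stays small.

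At the end, $y$ is supported on final and idle accounts, so $\Lambda y=y$. Its final part has norm $O(R)$ by smallness. Its idle part is $\partial y=-\partial w$, which also has norm $O(R)$. The copy of $H$ with the chosen states has error $\operatorname{col}(y+w)$, so its imbalance is $O(R)$. ∎

## 7 Lower bounds

Parts 1 and 3 adapt the parity construction of Chakraborti, Christoph, Hunter, Montgomery and Petrov [4], which builds on Pokrovskiy and Sudakov [16]. That construction was used for $K_{n,n}$ in [8]. In each case we reserve one vertex $\infty$, and write $f$ for the imbalance of an arbitrary copy of $H$.

*Proof of Theorem 1.2.* **Part 1.** Divide the other vertices into $2m$ parts of size $2mw$. Give the edges between parts $i$ and $j$ a colour $\{i,j\}$. Pair up the parts, and use one further colour inside the two parts of each pair. This uses $k$ colours, each on at most $(n-1)w$ edges. Colour the edges at $\infty$ so that every class has size $nw$.

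The desired count for each colour is $3w$, which is odd. In a copy of $H$, exclude the parts containing a vertex of degree two or a neighbour of $\infty$. Also exclude both parts named by the colour of any edge of the copy at $\infty$. At least $2m-12$ parts remain.

Each remaining part $i$ has even degree sum. The total count of the colours $\{i,j\}$ is therefore even, whereas its desired value $(2m-1)3w$ is odd. Each colour names at most two parts, so $f\ge m-6$.

**Part 2.** Each class must have $z=2w(n-1)/3$ edges, and the desired count for each colour is $w$, which is even. The integer $g=(2w+1)/3$ is odd. Choose $B\subseteq V\setminus\{\infty\}$ of size $\lfloor z/g\rfloor$. The set $A$ of remaining vertices other than $\infty$ has size $\lceil(n-1)/(3g)\rceil$.

Choose $\lfloor|A|/g\rfloor\ge n/(3g^2)-O(1)$ disjoint groups of size $g$ in $A$. Give each group its own colour, used on all its edges to $B$ and on as many of its edges to $\infty$ as are needed to reach $z$. Colour the edges inside $A$ with $\lceil\binom{|A|}2/z\rceil$ further colours. Complete this to a colour-balanced colouring arbitrarily.

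The number $x$ of edges of the copy inside $A$ satisfies
$$x\le w\Big\lceil\binom{|A|}2\Big/z\Big\rceil+f\le\frac n{12g^2}+w+f+O(1).$$
Suppose that a group meets none of these edges and no edge of the copy at $\infty$. Then the count of its colour is its degree sum, which is odd and so differs from $w$. Hence $f\ge n/(3g^2)-2x-O(1)$, and
$$3f\ge\frac n{6g^2}-2w-O(1).$$
Since $g\le3w/4$ and $w=3n/(4k)$, the stated bound follows.

**Part 3.** Divide the other vertices into $q$ parts of size $q$, and give each pair of parts its own colour. These classes have exactly the required size $n-1$. Use the remaining colours arbitrarily on the remaining edges, subject to balance.

In a perfect matching, every part except the one matched to $\infty$ sends an odd number of edges to the other parts. The desired number is $q-1$, which is even. So at least $(q-1)/2$ colours have the wrong count. ∎

## 8 Open problems

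The factor $n^\varepsilon$ in Theorem 1.1 pays for the size of the absorber. We expect it to be unnecessary.

**Conjecture 8.1.** *The bound in Theorem 1.1 can be replaced by $O_\Delta(\sqrt k+k^2/n)$.*

The second term of the lower bound uses a parity obstruction in the degrees of $H$, which perfect matchings do not have.

**Problem 8.2.** *Is the imbalance $O(\sqrt k)$ for perfect matchings and Hamilton cycles of $K_n$ also when $k\ge n^{2/3}$?*

Finally, the $O(\sqrt k)$ conjecture of Hogan, Scott and Tsarev for $K_{n,n}$ remains open. Lemma 5.2 relies on edges between all pairs of vertices. In a bipartite host, the vertices of one side may have private colours, and then they cannot be joined by hops.
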